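\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\bD}{\mathbf D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[First-order MFG with logarithmic coupling]{Positivity and smoothness in first-order Mean Field Games with logarithmic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean Field Games; planning problem; infinite speed of propagation; interior gradient estimate}

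\begin{abstract}
We study time-dependent first-order mean-field games with quadratic Hamiltonian and logarithmic coupling, when the data are neither positive nor smooth. We prove that, in every dimension and on any connected domain, a variational solution is strictly positive and smooth at each time at which the domain contains some mass. In particular, the entropic planning problem in $\R^d$ has a classical solution between any two probability measures with finite second moments. Results of this kind were known in one space dimension, under additional conditions on the marginals. We regard the solution as the minimizer of a problem with a prescribed boundary current, and we use Fenchel--Rockafellar duality to approximate it by classical solutions. We then pass to the limit by means of a new interior gradient estimate.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs), which originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}, model equilibria among a continuum of rational agents. An equilibrium consists of a value function $u$, which solves a Hamilton--Jacobi equation, and a density $m$, which is transported by the optimal feedback. If the agents move deterministically, neither equation contains a diffusion, and any smoothing must come from the coupling.

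For first-order games with an increasing local coupling $f(m)$, weak solutions have been constructed by convex duality in \cite{Card,CG}, and for the planning problem in \cite{GMST,OPS}. Gomes and Ricciardi \cite{GR} extended this method to agents who enter the domain with a prescribed current. A recent approach by monotone operators is in \cite{GU}. Upper bounds and Sobolev estimates for the density can be found in \cite{LS} and \cite{GM}.

The theory of classical solutions starts from Lions' observation \cite{Lions} that eliminating $m$ gives a quasilinear elliptic equation for $u$ in space and time. Suppose that $f(0^+)=-\infty$, the model case being $f=\log$. Then solutions are smooth, provided that the prescribed densities are smooth and strictly positive. This was proved on the torus by Lions and by Mu\~noz \cite{Mun}. For the planning problem, it was proved by Porretta \cite{Por} in convex domains and for Gaussian-like marginals in $\R^d$, and by Bocchi and Porretta \cite{BP} on compact manifolds.

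These theorems propagate positivity and regularity from the data. They leave open whether the logarithmic coupling \emph{creates} them, as the heat equation does. Cardaliaguet, Mu\~noz, and Porretta \cite{CMP} point out that, for compactly supported marginals, both the propagation of the support and the continuity of the density had remained largely open, and they study these questions in one space dimension. For $f=\log$, they obtain positive classical solutions on the circle when the marginals are continuous. On the line, they also require the marginals to be even and nonincreasing on $[0,\infty)$. For $f(m)=m^\theta$, they show that the support remains compact; see \cite{Mun26} for the optimal regularity at the resulting free boundary. We know of no earlier proof of instantaneous positivity and smoothness for $f=\log$ in dimension $d\ge2$, or on the line without symmetry.

We address this question in a local form, which does not refer to initial, terminal, or boundary conditions.

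\begin{problem}\label{P1}
Let $\Omega$ be a connected open subset of a $d$-dimensional Riemannian manifold $X$, for example $X=\R^d$. Let $Q_T=(0,T)\times\Omega$, and let $V$ be a smooth potential. Suppose that $(m,w)$ solves $m_t+\Div w=0$ in $Q_T$ and minimizes the integral of
\begin{equation}\label{ell}
\ell(t,x,m,w):=\frac{|w|^2}{2m}+m\log m-m+V(t,x)m
\end{equation}
with respect to compactly supported perturbations that preserve this equation. Determine whether $m>0$, and whether $w=-m\nabla u$ for a classical solution of
\begin{equation}\label{mfg}
\begin{cases}
-u_t+\frac12|\nabla u|^2=\log m+V(t,x),\\
m_t-\Div(m\nabla u)=0.
\end{cases}
\end{equation}
\end{problem}

The coupling $\varepsilon\log m$, with $\varepsilon>0$, reduces to this one by rescaling $t$ and $u$. The continuity equation determines a measure $m(t)$ on $\Omega$ for every $t\in(0,T)$. Since $(m,w)=(0,0)$ satisfies the hypotheses of Problem \ref{P1}, positivity can only be expected when $m(t)\ne0$. Our main result shows that there is no other obstruction.

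\begin{theorem}\label{main}
Let Assumption \ref{hp} hold, and let $(m,w)$ be a variational solution in $Q_T$, in the sense of Definition \ref{defsol}. Then the set $S=\{t\in(0,T):m(t)\ne0\}$ is open. In $S\times\Omega$, the density $m$ is strictly positive and of class $C^\infty$, and there exists $u\in C^\infty(S\times\Omega)$ such that $w=-m\nabla u$ and \eqref{mfg} holds pointwise. If the metric and $V$ are real analytic, so are $u$ and $m$.
\end{theorem}

The main application is to the planning problem. Given probability measures $m_0,m_T$ on $\overline\Omega$, we call $(m,w)$ \emph{admissible} if $m\ge0$, the functions $m$, $m\log m$, and $|w|^2/m$ belong to $L^1(Q_T)$, and
\begin{equation}\label{plan}
\int_{Q_T}(m\phi_t+w\cdot\nabla\phi)=\int\phi(T,\cdot)\,dm_T-\int\phi(0,\cdot)\,dm_0
\qquad\forall\phi\in C_c^\infty(\R\times X).
\end{equation}

\begin{cor}\label{corplan}
Let Assumption \ref{hp} hold, together with one of the following conditions:
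\begin{enumerate}
\item[(a)] $\Omega=X=\R^d$, $V$ is bounded, and $m_0,m_T$ have finite second moments;
\item[(b)] $\Omega=X$ is compact;
\item[(c)] $\Omega$ is a bounded domain in $X=\R^d$, and an admissible pair exists.
\end{enumerate}
Then $\int_{Q_T}\ell$ has a unique minimizer among admissible pairs. It has the form $(m,-m\nabla u)$, where $(u,m)$ is a smooth solution of \eqref{mfg} and $m>0$ everywhere in $Q_T$.

In case (b), for every $\delta>0$ and $k\in\mathbb N$, the norm of $\log m$ in $C^k([\delta,T-\delta]\times X)$ is bounded independently of $m_0$ and $m_T$.
\end{cor}

The marginals may be compactly supported or singular, and the domain in (c) need not be convex or smooth. A minimizer of a problem with a terminal cost also solves the planning problem for its own terminal measure, so such games are covered as well.

The proof relies on the idea of \cite{GR}: a current prescribed on the boundary enters the dual problem as a linear term, and there is no duality gap. We apply this idea to the current that the solution itself sends through the boundary of a space-time region. Let $U\subset Q_T$ be open, with compact closure in $\R\times X$, and suppose that $\int_U\ell(\cdot,m,w)<\infty$. The \emph{boundary current} of $(m,w)$ is
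\begin{equation}\label{current}
\langle j,\phi\rangle:=-\int_U(m\phi_t+w\cdot\nabla\phi),\qquad\phi\in C^\infty(\R\times X).
\end{equation}
The counterparts of the two variational problems in \cite{GR} are the following.

\begin{problem}\label{P2}
Minimize, over $\phi\in C^\infty(\R\times X)$, the functional
\[
\mathcal I(\phi):=\int_U\exp\Big(-\phi_t+\tfrac12|\nabla\phi|^2-V\Big)-\langle j,\phi\rangle .
\]
\end{problem}

\begin{problem}\label{P3}
Let $\mathscr M$ be the set of pairs $(\tilde m,\tilde w)\in L^1(U)$ whose boundary current is $j$. Minimize, over $\mathscr M$, the functional
\[
\mathcal M(\tilde m,\tilde w):=\int_U\ell(\cdot,\tilde m,\tilde w).
\]
\end{problem}

Section \ref{s2} fixes the setting and the notion of solution. In Section \ref{s3}, we study the Euler--Lagrange equation of $\mathcal I$ and solve its Dirichlet problem in small balls. In Section \ref{s4}, we prove the duality between Problems \ref{P2} and \ref{P3}. As $j$ only sees boundary values, a minimizing sequence for $\mathcal I$ can be replaced, inside a ball, by classical solutions of \eqref{mfg}. Section \ref{s5} bounds the oscillation of these solutions; this is where the condition $m(t)\ne0$ is used. Section \ref{s6} contains the main new estimate, Theorem \ref{grad}, which bounds the space-time gradient of $u$ in terms of its oscillation. Such a bound controls $\log m$ from both sides. Section \ref{s7} completes the proofs of Theorem \ref{main} and Corollary \ref{corplan}.

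In short, the logarithmic coupling produces infinite speed of propagation and full interior regularity in all dimensions, whatever the data. We make no claim about regularity up to $\partial\Omega$, and our gradient estimate uses both the quadratic Hamiltonian and the exact form of the coupling.

\section{Preliminary material and Assumptions}\label{s2}

Here we record the convex conjugate of $\ell$, the elliptic theory that we use, and the definition of solution.

\subsection{The integrand and its conjugate}
We write $z=(t,x)$. Formula \eqref{ell} defines $\ell$ for $m>0$. We set $\ell(z,0,0)=0$, and $\ell=+\infty$ in the remaining cases. Let
\[
\Phi(z,a,b):=\exp\big(-a+\tfrac12|b|^2-V(z)\big),
\]
which is convex in $(a,b)$. Maximizing first in $a$ and then in $b$, we find
\begin{equation}\label{conj}
\ell(z,m,w)=\sup_{a,b}\{-ma-w\cdot b-\Phi(z,a,b)\}.
\end{equation}
Moreover, whenever $\ell$ is finite,
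\begin{equation}\label{gap}
\Phi+ma+w\cdot b+\ell\ \ge\ \big(\sqrt\Phi-\sqrt m\big)^2+\frac{|w+mb|^2}{2m},
\end{equation}
where the last term is $0$ if $m=0$. Indeed, for $m>0$ the left-hand side equals $\Phi-m-m\log(\Phi/m)+|w+mb|^2/(2m)$, and $\log s\le2(\sqrt s-1)$.

\subsection{Notation and Assumptions}
The following hypothesis is in force throughout.

\begin{hyp}\label{hp}
$X$ is a smooth Riemannian manifold without boundary, $\Omega\subset X$ is open and connected, and $V\in C^\infty(\R\times X)$.
\end{hyp}

We do not assume that $X$ is complete. In Theorem \ref{main} one may thus take $X=\Omega$, so that nothing is required of $\partial\Omega$ or of $V$ near it. Integrals are taken with respect to the Riemannian volume. The operators $\nabla$, $\nabla^2$, $\Div$, and $\Delta$ act on $x$, whereas $\bD=(\partial_t,\nabla)$ and $\bD^2$ are the gradient and the Hessian on $\R\times X$.

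Given $z_0=(t_0,x_0)$ and $r>0$, let $B_r$ be the geodesic ball with center $x_0$ and radius $r$, and set
\[
\rho(t,x)=\frac{(t-t_0)^2+\operatorname{dist}(x,x_0)^2}{r^2},\qquad
\B_s=\{\rho<s^2\},\qquad\B=\B_1 .
\]
We call $\B$ a \emph{small ball} if $r$ is less than the injectivity radius at $x_0$ and, on $\overline\B$, the Hessian $\bD^2\rho$ is positive definite and
\begin{equation}\label{small}
|\Ric(v,v)|+\big|\bD^2V\big((1,v),(1,v)\big)\big|+2|V_{tt}+v\cdot\nabla V_t|\le r^{-2}\big(1+\tfrac12|v|^2\big)
\end{equation}
for all tangent vectors $v$. For each $z_0$, these conditions hold when $r$ is small enough. In normal coordinates, $\B$ is a Euclidean ball.

\begin{remark}\label{elliptic}
We use the following classical facts. Let $u$ be a $C^{2,\alpha}$ solution, in a Euclidean ball, of $a^{ik}(z,\bD u)\partial_{ik}u+b(z,\bD u)=0$, where the coefficients are smooth and $(a^{ik})$ is positive definite. Then $u$ is smooth, and a bound on $\sup(|u|+|\bD u|)$ implies bounds on all derivatives of $u$ on compact subsets. If $u$ is $C^{2,\alpha}$ up to the boundary and has smooth boundary values, the same holds up to the boundary. These statements follow from the H\"older estimates for the gradient in \cite[Theorems 13.6 and 13.7]{GT} and from Schauder theory. If the coefficients are analytic, then so is $u$; see \cite{Mor}.
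\end{remark}

\subsection{Definition of solution}
A \emph{flow} in an open set $U$ is a pair $(m,w)\in L^1_{\rm loc}(U)$ such that $\ell(\cdot,m,w)\in L^1_{\rm loc}(U)$ and $m_t+\Div w=0$ in distributions. By mollification, every Lipschitz function with compact support in $U$ is an admissible test function.

Suppose that $U$ contains a cylinder $I\times B$, and let $\zeta\in C_c^\infty(B)$. The function $t\mapsto\int\zeta m\,dx$ has a locally absolutely continuous representative, with derivative $\int w\cdot\nabla\zeta\,dx$. These representatives define a nonnegative Radon measure $m(t)$ on $B$ for every $t\in I$.

\begin{definition}\label{defsol}
A flow $(m,w)$ in $Q_T$ is a \emph{variational solution} of \eqref{mfg} if
\[
\int_K\ell(\cdot,m,w)\le\int_K\ell(\cdot,\tilde m,\tilde w)
\]
for every compact set $K\subset Q_T$ and every flow $(\tilde m,\tilde w)$ that equals $(m,w)$ outside $K$.
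\end{definition}

Compactly supported perturbations do not affect initial, terminal, or lateral conditions. Therefore, minimizers under any such conditions, including an inflow condition as in \cite{GR}, are variational solutions.

\begin{remark}\label{restrict}
A variational solution solves Problem \ref{P3} in every open set $U\Subset Q_T$. Indeed, by \eqref{current}, an element of $\mathscr M$ with finite cost becomes a flow in $Q_T$ when it is extended by $(m,w)$ outside $U$.
\end{remark}

\section{The variational formulation}\label{s3}

This section concerns smooth critical points of $\mathcal I$. We write their equation in Lions' elliptic form, linearize it as in \cite{Lions,Mun,Por}, and solve the Dirichlet problem.

\subsection{Optimality conditions}
For a smooth function $u$, we set
\[
v=-\nabla u,\qquad H=\tfrac12|v|^2,\qquad P=H-u_t,\qquad D_v=\partial_t+v\cdot\nabla ,
\]
and
\[
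Ag=\bD^2g\big((1,v),(1,v)\big)+\Delta g .
\]
The operator $A$ is elliptic, and the trace of its coefficients is $1+d+2H$. Because $v_t+\nabla_vv=\nabla P$, we have
\begin{equation}\label{kin}
D_vu=-(P+H),\qquad D_vH=v\cdot\nabla P,\qquad D_v^2g+\Delta g=Ag+\nabla P\cdot\nabla g .
\end{equation}
Let $m=\Phi(\cdot,\bD u)=e^{P-V}$, so that the first equation in \eqref{mfg} holds. The second one is the Euler--Lagrange equation of $\int\Phi(\cdot,\bD u)$, and it reads
\begin{equation}\label{EL}
D_v(P-V)=\Delta u,\qquad\text{or equivalently}\qquad Au+D_vV=0 .
\end{equation}
The equivalence follows from \eqref{kin} with $g=u$, which gives $Au=\Delta u-D_vP$.

\subsection{The linearized operator}
Given a solution $u$ of \eqref{EL}, define
\begin{gather*}
Lg=D_v^2g+\Delta g+\nabla(P-V)\cdot\nabla g=Ag+\nabla(2P-V)\cdot\nabla g,\\
[g,h]=D_vg\,D_vh+\nabla g\cdot\nabla h,\qquad[g]=[g,g]^{1/2},\qquad
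\Gamma=|\nabla P|^2+|\nabla^2u|^2 .
\end{gather*}
We have $Lg\le0$ at an interior maximum of $g$, and the chain rule is
\[
L\,F(g_1,\dots,g_n)=\sum_iF_i\,Lg_i+\sum_{i,k}F_{ik}\,[g_i,g_k].
\]

\begin{lemma}\label{ident}
Let $u\in C^\infty(\overline\B)$ solve \eqref{EL} in a small ball. Then
\begin{equation}\label{exact}
\begin{gathered}
Lu_t=-D_vV_t,\qquad Lu=-2D_vH-V_t,\\
LP=\Gamma+\Ric(v,v)+\bD^2V\big((1,v),(1,v)\big).
\end{gathered}
\end{equation}
Moreover, for each fixed $\psi\in C^\infty(\overline\B)$, there is a constant $C$, independent of $u$, such that
\begin{gather}
|Lu_t|+|LP-\Gamma|+|LH-\Gamma|\le C(1+H),\label{e1}\\
[H]^2\le2H\Gamma,\qquad|D_vP|\le C\big(\sqrt\Gamma+\sqrt{1+H}\big),\label{e2}\\
[\psi]\le C\sqrt{1+H},\qquad|L\psi|\le C\big(1+H+\sqrt\Gamma\big).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We differentiate the first equation in \eqref{EL} in time. Since $P_t=-D_vu_t$ and $v_t=-\nabla u_t$, we get
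\[
-D_v^2u_t-D_vV_t-\nabla u_t\cdot\nabla(P-V)=\Delta u_t,
\]
which is the first identity. The second follows from $Lu=-D_vV-v\cdot\nabla(2P-V)$ and \eqref{kin}. For the third, Bochner's formula gives
\[
D_v\Delta u=\Delta(H-P)-\nabla u\cdot\nabla\Delta u=|\nabla^2u|^2+\Ric(v,v)-\Delta P .
\]
Applying $D_v$ to \eqref{EL} and using \eqref{kin} with $g=V$, we obtain
\[
D_v^2P+\Delta P=|\nabla^2u|^2+\Ric(v,v)+\bD^2V\big((1,v),(1,v)\big)+\nabla P\cdot\nabla V .
\]
It remains to add $\nabla(P-V)\cdot\nabla P$ to both sides.

Estimate \eqref{e1} follows from \eqref{exact}, because $H=P+u_t$. For \eqref{e2}, we use $[H]^2=(v\cdot\nabla P)^2+|\nabla^2u\,v|^2$ and $D_vP=\Delta u+D_vV$. Finally, \eqref{e3} is immediate from the definitions.
\end{proof}

\subsection{The Dirichlet problem}

\begin{pro}\label{dir}
Let $\B$ be a small ball and $\phi\in C^\infty(\overline\B)$. Then \eqref{EL} has a solution $u\in C^\infty(\overline\B)$ with $u=\phi$ on $\partial\B$, and
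\begin{equation}\label{lower}
\int_\B\Phi(\cdot,\bD u)\le\int_\B\Phi(\cdot,\bD\phi).
\end{equation}
\end{pro}

\begin{proof}
We use the continuity method in $C^{2,\alpha}(\overline\B)$, with data $(\sigma V,\sigma\phi)$ for $\sigma\in[0,1]$. For $\sigma=0$, the function $u=0$ is a solution. The linearized operator is elliptic and has no term of order zero, so the set of parameters for which a solution exists is open. By Remark \ref{elliptic}, this set is closed once we have a uniform $C^1$ bound.

Let $u$ be a solution. With constants independent of $u$ and $\sigma$, we have
\[
|A(u-\sigma\phi)|\le C(1+H),\qquad A\rho\ge c(1+H),\qquad c>0 .
\]
The maximum principle gives $|u-\sigma\phi|\le(C/c)(1-\rho)$. This bounds $u$ in $\B$ and $\bD u$ on $\partial\B$.

Next, let $G=\sqrt{1+u_t^2}+H$ and $G^*=\max_{\overline\B}G$. By \eqref{exact} and \eqref{small},
\[
LG\ge LP-2|Lu_t|\ge-r^{-2}(1+H)\ge-r^{-2}G^* .
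\]
Since $L(t-t_0)^2=2$, the function $G+G^*(t-t_0)^2/(2r^2)$ attains its maximum on $\partial\B$. Hence $G^*\le\max_{\partial\B}G+G^*/2$, which is the required bound.

Inequality \eqref{lower} holds because $u$ is a critical point of a convex functional.
\end{proof}

\section{Duality}\label{s4}

We now adapt the duality argument of \cite{Card,GR} to Problems \ref{P2} and \ref{P3}. No regularity of $\partial U$ or of $j$ is needed.

\begin{theorem}\label{dual}
Let $(m,w)$ solve Problem \ref{P3}, with finite cost. Then $\inf\mathcal I=-\mathcal M(m,w)$.
\end{theorem}

\begin{proof}
Let $\alpha=\inf\mathcal I$. By \eqref{conj}, we have $\alpha\ge-\mathcal M(m,w)$. Let $E$ be the Banach space of continuous space-time vector fields $\xi=(a,b)$ on $\overline U$. The functional $J(\xi)=\int_U\Phi(\cdot,\xi)$ is convex and continuous on $E$.

We use the following case of the Fenchel--Rockafellar theorem \cite[Chapter III]{ET}. If $E_0\subset E$ is a linear subspace, $\lambda\in E^*$, and $\inf_{E_0}(J+\lambda)=\alpha$ is finite, then there exists $\nu\in E^*$ such that $\nu=\lambda$ on $E_0$ and
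\begin{equation}\label{sep}
J(\xi)+\langle\nu,\xi\rangle\ge\alpha\qquad\forall\xi\in E .
\end{equation}
We apply it to $E_0=\{\bD\phi:\phi\in C^\infty(\R\times X)\}$ and $\langle\lambda,\xi\rangle=\int_U(ma+w\cdot b)$. Then $\nu$ is a vector measure on $\overline U$. By Lusin's theorem and dominated convergence, \eqref{sep} extends to bounded Borel fields.

If a bounded Borel field $\xi$ vanishes a.e.\ in $U$, then \eqref{sep}, applied to all multiples of $\xi$, gives $\langle\nu,\xi\rangle=0$. Thus $\nu$ is given by a density $(\tilde m,\tilde w)\in L^1(U)$. This pair belongs to $\mathscr M$, because $\nu=\lambda$ on $E_0$.

Let $(\xi_i)$ be dense in $E$. In \eqref{sep}, we choose at each point the best among $\xi_1,\dots,\xi_n$, and we let $n\to\infty$. By \eqref{conj} and monotone convergence, $\mathcal M(\tilde m,\tilde w)\le-\alpha$. The minimality of $(m,w)$ then gives $\mathcal M(m,w)\le-\alpha$.
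\end{proof}

As a consequence, a minimizer is locally a limit of classical solutions.

\begin{cor}\label{approx}
Let $(m,w)$ be a flow that solves Problem \ref{P3}, and let $(\tilde m,\tilde w)\in\mathscr M$ have finite cost. Let $\B\Subset U$ be a small ball. Then there are solutions $u_n\in C^\infty(\overline\B)$ of \eqref{EL} such that, with $m_n=\Phi(\cdot,\bD u_n)$,
\begin{gather}
m_n\to m\quad\text{and}\quad m\nabla u_n\to-w\qquad\text{in }L^1(\B),\label{conv}\\
\sup_n\int_\B|\tilde m\,\partial_tu_n+\tilde w\cdot\nabla u_n|<\infty .\label{L1}
\end{gather}
\end{cor}

\begin{proof}
Let $(\phi_n)$ be a minimizing sequence for $\mathcal I$. Let $u_n$ be the solution given by Proposition \ref{dir} with boundary values $\phi_n$, extended by $\phi_n$ outside $\B$. We define $m_n=\Phi(\cdot,\bD u_n)$ a.e.\ in $U$, and
\[
g_n=m_n+m\,\partial_tu_n+w\cdot\nabla u_n+\ell(\cdot,m,w).
\]
Let $\tilde g_n$ be the same expression with $(\tilde m,\tilde w)$ in place of $(m,w)$. Both functions are nonnegative by \eqref{gap}.

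Both pairs are flows in $U$, and $u_n-\phi_n$ is Lipschitz with compact support in $U$. Therefore,
\[
\int_U(m\,\partial_tu_n+w\cdot\nabla u_n)=\int_U(\tilde m\,\partial_tu_n+\tilde w\cdot\nabla u_n)=-\langle j,\phi_n\rangle .
\]
By \eqref{lower} and Theorem \ref{dual}, we get $\int_Ug_n\le\mathcal I(\phi_n)+\mathcal M(m,w)\to0$. Together with \eqref{gap} and the Cauchy--Schwarz inequality, this gives \eqref{conv}. Moreover,
\[
\int_U\tilde g_n=\int_Ug_n+\mathcal M(\tilde m,\tilde w)-\mathcal M(m,w).
\]
Hence $\tilde g_n$ is bounded in $L^1(\B)$. So is $m_n$, and \eqref{L1} follows.
\end{proof}

\section{A bound on the oscillation}\label{s5}

The Hamilton--Jacobi equation prevents $u_n$ from decreasing quickly in time, but it allows large upward jumps. We show that such jumps cannot occur in the presence of mass.

\begin{pro}\label{osc}
In the setting of Corollary \ref{approx}, let $\B$ have center $(t_0,x_0)$ and radius $r$, and suppose that $\tilde m(t_0)(B_{r/2})>0$. Then, after subtracting constants, the functions $u_n$ are uniformly bounded in a neighborhood of $(t_0,x_0)$.
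\end{pro}

We first prove a one-sided estimate. The averaging over paths is taken from \cite{Card}; see also \cite{GR}.

\begin{lemma}\label{oneside}
Let $r$ be less than the injectivity radius at $x_0$, and let $0<\tau_0\le s-t\le r/2$. Suppose that $u$ is smooth on $[t,s]\times B_{3r/4}$, and that the integral of $e^P$ over this set is at most $\Lambda$. Then
\[
u(t,x)\le u(s,y)+C\qquad\forall x,y\in B_{r/2},
\]
where $C$ depends only on $\tau_0$, $\Lambda$, $r$, and the metric in $B_r$.
\end{lemma}

\begin{proof}
Along any Lipschitz path $\gamma$, we have $\frac d{d\tau}u(\tau,\gamma(\tau))\ge-P-\frac12|\gamma'|^2$. In normal coordinates, set $h(\tau)=\min\{\tau-t,s-\tau\}$ and
\[
\gamma_\sigma(\tau)=x+\frac{\tau-t}{s-t}(y-x)+h(\tau)\sigma,\qquad|\sigma|<1 .
\]
These paths stay in $B_{3r/4}$ and have bounded speed. We integrate along $\gamma_\sigma$ and average in $\sigma$. By H\"older's inequality, with $k=d+2$,
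\[
u(t,x)-u(s,y)\le C+C\int_t^sh(\tau)^{-d/k}\|P^+(\tau,\cdot)\|_{L^k(B_{3r/4})}\,d\tau .
\]
The last integral is bounded, because $h^{-d/(k-1)}$ is integrable and $(P^+)^k\le k!\,e^P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Let $I=(t_0-r/4,t_0+r/4)$, so that $I\times B_{3r/4}\subset\B$. By \eqref{conv}, Lemma \ref{oneside} applies to $u_n$ for all $t<s$ in $I$, with constants independent of $n$.

Choose $0\le\zeta\in C_c^\infty(B_{r/2})$ such that $\mu(t):=\int\zeta\,d\tilde m(t)$ is positive at $t_0$. Then choose $t_1<t_0<t_2$ in $I$ such that $\mu>0$ on $[t_1,t_2]$. We normalize $u_n(t_1,x_0)=0$ and set $a_n=u_n(t_2,x_0)$. By Lemma \ref{oneside}, we have $-C\le u_n\le a_n+C$ near $(t_0,x_0)$. It thus suffices to bound $a_n$ from above.

Suppose that $a_n\to+\infty$ along a subsequence, and let $\theta_n=\min\{1,u_n^+/a_n\}$. For fixed $t<s$ in $I$, Lemma \ref{oneside} gives
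\begin{equation}\label{mono}
\sup_{B_{r/2}}\theta_n(t,\cdot)\le\inf_{B_{r/2}}\theta_n(s,\cdot)+o(1).
\end{equation}
Along a further subsequence, $\theta_n(t,x_0)$ converges for every rational $t\in I$. The limit extends to a nondecreasing function $\theta:I\to[0,1]$. By \eqref{mono}, $\theta_n(t,\cdot)\to\theta(t)$ uniformly in $B_{r/2}$ at every continuity point $t$ of $\theta$. Also, $\theta=0$ for $t<t_1$ and $\theta=1$ for $t>t_2$. Thus $d\theta$ is a probability measure on $[t_1,t_2]$.

Let $\beta\in C_c^\infty(I)$ equal $1$ on $[t_1,t_2]$. Testing the continuity equation for $(\tilde m,\tilde w)$ with $\beta\zeta\theta_n$, and using \eqref{L1}, we obtain
\[
\Big|\int_\B\theta_n\big(\tilde m\,\beta'\zeta+\beta\,\tilde w\cdot\nabla\zeta\big)\Big|
\le\frac C{a_n}\int_\B|\tilde m\,\partial_tu_n+\tilde w\cdot\nabla u_n|\longrightarrow0 .
\]
By dominated convergence,
\[
0=\int_I\theta\,(\beta\mu)'\,dt=-\int_{[t_1,t_2]}\mu\,d\theta<0,
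\]
which is a contradiction.
\end{proof}

\section{The interior gradient estimate}\label{s6}

The purpose of this section is to prove the following a priori bound.

\begin{theorem}\label{grad}
Let $\B$ be a small ball, and let $u\in C^\infty(\overline\B)$ solve \eqref{EL}, with $|u|\le M$. Then
\[
|u_t|+|\nabla u|\le C\qquad\text{in }\B_{1/4},
\]
where $C$ depends only on $M$, the ball, the metric, and $V$.
\end{theorem}

In this section, all constants may depend on these data, but not otherwise on $u$.

In Bernstein's method, the favorable term is $[u]^2=(P+H)^2+2H$, whereas a cutoff in space produces errors of order $1+H$. The method thus gains nothing near the paraboloid $P+H=0$, where the density can be very small and the velocity very large. We measure the position of $\bD u$ relative to this paraboloid by the function $Y$ defined through
\begin{equation}\label{defY}
P+H=YR,\qquad R=\sqrt{1+H+Y^2}.
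\end{equation}
For fixed $H$, the map $Y\mapsto YR$ is an increasing diffeomorphism of $\R$, so $Y$ is smooth. Note that
\begin{equation}\label{uY}
D_vu=-YR,\qquad u_t=2H-YR .
\end{equation}
Hence it suffices to bound $R$.

We apply the maximum principle three times. First, we bound $Y$ from above; related one-sided bounds, local in time, appear in \cite{Por}. Second, we show that $Y$ is very negative wherever $R$ is large. Third, we use the resulting sign of $D_vu$ to bound $R$. In the last two steps the cutoff depends on $u$, as in Korevaar's proof \cite{Kor} of the gradient estimate for the prescribed mean curvature equation. We begin with the differential inequality for $Y$.

\begin{lemma}\label{lemY}
In the setting of Theorem \ref{grad}, there is a function $\kappa$, with $1\le\kappa\le8$, such that
\begin{gather}
LY\ge\frac\Gamma{4R}-\frac{4[Y]^2}R-CR,\label{LY}\\
|Lu+\kappa R\,D_vY|\le C\big(\sqrt\Gamma+R\big).\label{Lu}
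\end{gather}
\end{lemma}

\begin{proof}
Write $Z(Y,H)=Y\sqrt{1+H+Y^2}$. Then
\begin{gather*}
Z_Y=R+\frac{Y^2}R\in[R,2R],\qquad Z_H=\frac Y{2R}\in\Big[-\frac12,\frac12\Big],\\
|Z_{YY}|=\Big|\frac{3Y}R-\frac{Y^3}{R^3}\Big|\le3,\qquad|Z_{YH}|\le\frac1{2R},\qquad|Z_{HH}|\le\frac1{4R^2}.
\end{gather*}
Applying $L$ to \eqref{defY}, we get
\[
Z_YLY=L(P+H)-Z_HLH-Z_{YY}[Y]^2-2Z_{YH}[Y,H]-Z_{HH}[H]^2 .
\]
By \eqref{e1}, the first two terms on the right add up to at least $\frac32\Gamma-CR^2$. By \eqref{e2},
\[
\big|2Z_{YH}[Y,H]\big|\le\sqrt{2\Gamma}\,[Y]\le\tfrac12\Gamma+[Y]^2,\qquad|Z_{HH}|[H]^2\le\tfrac12\Gamma .
\]
Therefore $Z_YLY\ge\frac12\Gamma-4[Y]^2-CR^2$, which gives \eqref{LY}.

Applying $D_v$ to \eqref{defY}, we get $(1-Z_H)D_vH=Z_YD_vY-D_vP$. Together with \eqref{exact} and \eqref{e2}, this gives \eqref{Lu}, with $\kappa=2Z_Y/(R(1-Z_H))$.
\end{proof}

\begin{lemma}\label{step1}
In the setting of Theorem \ref{grad}, there is a constant $K_0>0$ such that $Y\le K_0$ in $\overline\B_{3/4}$.
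\end{lemma}

\begin{proof}
Let $\zeta=1-\rho$, and let $\delta\in(0,1]$ be fixed below. In this proof, $C$ does not depend on $\delta$. Consider a maximum point of $\zeta Ye^{\delta u^2/2}$ in $\overline\B$. It suffices to bound $\zeta Y$ there, so we may assume that $\zeta>0$ and $Y\ge1$ at that point. Then
\[
Y^2R^2\le[u]^2=Y^2R^2+2H\le3Y^2R^2 .
\]
The first-order condition $\bD\log Y=-\bD\log\zeta-\delta u\,\bD u$ and \eqref{e3} give
\[
[\log Y]\le C\big(R/\zeta+\delta YR\big).
\]
From \eqref{LY}, \eqref{e3}, \eqref{Lu}, and $1\le Y\le R$, we obtain
\begin{align*}
L\log Y&\ge\frac\Gamma{4RY}-5[\log Y]^2-CR,\\
L\log\zeta&\ge-C\big(R^2/\zeta^2+\sqrt\Gamma/\zeta\big),\\
L(\delta u^2/2)&\ge\delta Y^2R^2-C\delta\big(YR\,[\log Y]+\sqrt\Gamma+R\big).
\end{align*}
The sum of the left-hand sides is nonpositive. Hence
\[
\delta Y^2R^2+\frac\Gamma{4RY}\le C\Big(\delta^2Y^2R^2+\frac{R^2}{\zeta^2}+\frac{\sqrt\Gamma}\zeta\Big).
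\]
By Young's inequality and $Y\le R$, the last term is at most $\Gamma/(4RY)+CR^2/\zeta^2$. We fix $\delta$ so that $C\delta\le1/2$, and conclude that $\zeta^2Y^2\le C/\delta$.
\end{proof}

The next lemma is the central step. It excludes large gradients near the paraboloid.

\begin{lemma}\label{step2}
In the setting of Theorem \ref{grad}, for each $K\ge1$ there is a constant $C_K$ such that $R\le C_K$ at every point of $\B_{1/2}$ where $Y\ge-K$.
\end{lemma}

\begin{proof}
\emph{Step 1. The test function.} Let $\eta=u+\psi$, where $\psi$ is an affine function of $\rho$, depending only on $M$, such that
\[
\eta\le0\ \text{ on }\partial\B_{3/4},\qquad\eta\ge1\ \text{ in }\B_{1/2}.
\]
Fix a constant $N$, depending only on $M$, such that $\eta\le N/2$. The statement becomes stronger as $K$ increases. By \eqref{e3}, we may thus assume that $|D_v\psi|\le(K-1)R$. By \eqref{Lu} and \eqref{e3}, there is a constant $C_1$ such that
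\begin{equation}\label{Leta}
L\eta\ge-\kappa R\,D_vY-C_1\big(R^2+\sqrt\Gamma\big).
\end{equation}
Define a function $b$ by
\[
b'(y)=\delta\big(1+e^{36(y+K)}\big),\qquad b(K_0)=0,
\]
where $\delta>0$ is so small that $b(-K)\ge-1/2$ and $C_1b'\le1/2$ on $(-\infty,K_0]$. Note that
\begin{equation}\label{propb}
b'\ge\delta,\qquad0<b''\le36b',\qquad b''\ge18b'\ \text{ on }[-K,K_0].
\end{equation}
For $\Lambda\ge1$, set
\[
W=b(Y)+\eta+\omega(H),\qquad\omega(H)=-\frac{N\Lambda}{\Lambda+H}.
\]
We claim that $W\le0$ in $\overline\B_{3/4}$ if $\Lambda$ is large enough, independently of $u$. This proves the lemma. Indeed, at a point of $\B_{1/2}$ where $Y\ge-K$, the claim gives $\omega(H)\le-1/2$. Hence $H\le2N\Lambda$, while $-K\le Y\le K_0$.

\emph{Step 2. Estimates at a positive maximum.} From now on, $C$ may depend on $K$ and $\delta$, but not on $\Lambda$. Suppose that $W$ has a positive maximum in $\overline\B_{3/4}$. By Lemma \ref{step1}, $b(Y)\le0$, and clearly $\omega<0$. Thus the maximum point is interior, and there $\omega(H)>-N/2$ and $b(Y)>-N/2$. It follows that, at this point,
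\[
H>\Lambda,\qquad|Y|\le C,\qquad H\le R^2\le H+C .
\]
Since $|\nabla\eta|\ge\sqrt{2H}-C$, for large $\Lambda$ we have
\begin{equation}\label{etaR}
R\le[\eta]\le CR .
\end{equation}
Moreover, $0<\omega'\le C/R^2$ and $|\omega''|\le C/R^4$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{om}
[\omega(H)]\le C\sqrt\Gamma/R,\qquad L\,\omega(H)\ge-C-C\Gamma/R^2 .
\end{equation}
The first-order condition is $b'\,\bD Y=-\bD\eta-\bD\,\omega(H)$. With \eqref{etaR} and \eqref{om}, it gives
\begin{equation}\label{first}
\tfrac12[\eta]^2-\frac{C\Gamma}{R^2}\le(b')^2[Y]^2\le CR^2+\frac{C\Gamma}{R^2},\qquad
-b'D_vY\ge D_v\eta-\frac{C\sqrt\Gamma}R .
\end{equation}
The second-order condition, multiplied by $b'$, is
\[
0\ge(b')^2LY+\frac{b''}{b'}(b')^2[Y]^2+b'L\eta+b'L\,\omega(H).
\]
Inserting \eqref{LY}, \eqref{Leta}, \eqref{propb}, \eqref{om}, and \eqref{first}, we find
\[
0\ge\frac{\delta^2\Gamma}{4R}-C\Big(\frac\Gamma{R^2}+\sqrt\Gamma+R\Big)
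+\frac{b''}{2b'}[\eta]^2+\kappa R\,D_v\eta-\frac{R^2}2 .
\]
For large $\Lambda$, we have $C\Gamma/R^2\le\delta^2\Gamma/(8R)$. By Young's inequality, $C\sqrt\Gamma\le\delta^2\Gamma/(8R)+CR$. Therefore,
\begin{equation}\label{key}
\frac{b''}{2b'}[\eta]^2+\kappa R\,D_v\eta\le\frac{R^2}2+CR .
\end{equation}

\emph{Step 3. Conclusion.} The left-hand side of \eqref{key} is at least $R^2$. Indeed, if $Y\le-K$, then $D_v\eta=-YR+D_v\psi\ge R$, and it suffices to recall that $b''>0$ and $\kappa\ge1$. If $Y>-K$, then \eqref{propb} and \eqref{etaR} bound it from below by
\[
9[\eta]^2-8R[\eta]\ge R^2 .
\]
In both cases, \eqref{key} gives $R\le2C$. Since $R^2>\Lambda$, this is impossible for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Now let $\eta=u+\psi$, where $\psi$ is an affine function of $\rho$, depending only on $M$, such that $\eta\le0$ on $\partial\B_{1/2}$ and $\eta\ge1$ in $\B_{1/4}$. Fix $K\ge1$ such that $|D_v\psi|\le KR/10$. Consider
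\[
\Psi=u_t+\tfrac13H=\tfrac43H-P=\tfrac73H-YR .
\]
We always have $\Psi\le4R^2$. At points where $Y<-K$, we have $\Psi\ge H+Y^2$ and $\Psi\ge|Y|R$. Thus, by \eqref{uY},
\begin{equation}\label{good}
\Psi\ge\tfrac12R^2,\qquad\tfrac9{10}R\le D_v\eta\le\tfrac{11}{10}\Psi\qquad\text{where }Y<-K .
\end{equation}

Suppose that $\Psi(\eta^+)^4$ has a positive maximum in $\overline\B_{1/2}$. The maximum point is interior, and we claim that $R\le C$ there. By Lemma \ref{step2}, we may assume that $Y<-K$. The first-order condition is $\bD\Psi/\Psi=-4\,\bD\eta/\eta$. Hence
\[
-2D_vH=-\tfrac32(D_v\Psi+D_vP)=\frac{6\Psi D_v\eta}\eta-\tfrac32D_vP .
\]
By Lemma \ref{ident},
\[
L\eta\ge\frac{6\Psi D_v\eta}\eta-C\big(R^2+\sqrt\Gamma\big),\qquad L\Psi\ge\frac\Gamma3-CR^2 .
\]
Since $\eta$ is bounded and $\Psi\ge R^2/2$, the second-order condition gives
\begin{align*}
0\ge\eta^2L(\log\Psi+4\log\eta)&=\frac{\eta^2L\Psi}\Psi+4\eta L\eta-20[\eta]^2\\
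&\ge\frac{\eta^2\Gamma}{3\Psi}-C\eta\sqrt\Gamma+24\Psi D_v\eta-20[\eta]^2-CR^2 .
\end{align*}
The first two terms in the last line add up to at least $-C\Psi\ge-CR^2$. Also, $[\eta]^2\le(D_v\eta)^2+CR^2$. Therefore,
\[
(24\Psi-20D_v\eta)\,D_v\eta\le CR^2 .
\]
By \eqref{good}, the left-hand side is at least $2\Psi D_v\eta\ge\frac9{10}R^3$. This proves the claim.

It follows that $\Psi(\eta^+)^4\le C$ in $\B_{1/2}$, and so $\Psi\le C$ in $\B_{1/4}$. At each point of $\B_{1/4}$, either $Y\ge-K$ and $R\le C_K$, or $Y<-K$ and $R^2\le2\Psi\le C$. By \eqref{defY} and \eqref{uY}, this bounds $\nabla u$ and $u_t$.
\end{proof}

\section{Regularity and Main Theorem}\label{s7}

We call a point \emph{regular} if, in a neighborhood of it, $(m,w)$ has a smooth representative with $m>0$. The preceding sections give the following criterion.

\begin{pro}\label{reg}
Let $(m,w)$ be a flow that solves Problem \ref{P3}, and let $\B\Subset U$ be a small ball with center $(t_0,x_0)$ and radius $r$. Suppose that some $(\tilde m,\tilde w)\in\mathscr M$ with finite cost satisfies $\tilde m(t_0)(B_{r/2})>0$. Then $(t_0,x_0)$ is a regular point of $(m,w)$.
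\end{pro}

\begin{proof}
Let $u_n$ be given by Corollary \ref{approx}. By Proposition \ref{osc}, we may assume that these functions are uniformly bounded in a smaller ball with the same center. By Theorem \ref{grad} and Remark \ref{elliptic}, a subsequence converges, with all derivatives, to a function $u$ near $(t_0,x_0)$. By \eqref{conv}, we have $m=\Phi(\cdot,\bD u)>0$ and $w=-m\nabla u$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $S$ is open, because $t\mapsto\int\zeta\,dm(t)$ is continuous for each $\zeta\in C_c^\infty(\Omega)$. Fix $t_0\in S$ and let $x_0\in\Omega$ belong to the support of $m(t_0)$. By Remark \ref{restrict}, Proposition \ref{reg} applies with $(\tilde m,\tilde w)=(m,w)$, so $(t_0,x_0)$ is regular. In particular, the support of $m(t_0)$ contains a neighborhood of $x_0$. This support is thus nonempty, open, and relatively closed in $\Omega$. Hence it equals $\Omega$, and every point of $S\times\Omega$ is regular.

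We can now perturb $(m,w)$ by small multiples of any smooth divergence-free space-time vector field with compact support in $S\times\Omega$. By minimality, the smooth field
\[
(\ell_m,\ell_w)=\Big(\log m+V-\frac{|w|^2}{2m^2},\ \frac wm\Big)
\]
is orthogonal to all such fields. By de Rham's theorem, it is a gradient; that is, it equals $-\bD u$ for some $u\in C^\infty(S\times\Omega)$. This gives $w=-m\nabla u$ and \eqref{mfg}. Finally, $u$ solves \eqref{EL}, so the analyticity follows from Remark \ref{elliptic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corplan}]
\emph{Step 1. Existence and uniqueness.} This step is standard. In case (a), let $\xi_0,\xi_T,\xi$ be independent, with laws $m_0$, $m_T$, and the standard Gaussian. The law of
\[
(1-t/T)\xi_0+(t/T)\xi_T+t(T-t)\xi
\]
has finite kinetic energy, bounded second moments, and density at most $C(t(T-t))^{-d}$. It therefore defines an admissible pair.

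In case (b), we first spread the mass of $m_0$ at each $x$ along $\exp_x(t\sigma)$, with $\sigma$ uniformly distributed in a small ball of $T_xX$. The density is at most $Ct^{-d}$, and we reach a bounded density $n$. We join $n$ to the uniform density $\bar n$ by
\[
m=(1-s^2)n+s^2\bar n,\qquad w=2s\nabla\Delta^{-1}(n-\bar n),\qquad s\in[0,1].
\]
Doing the same backward from $m_T$ and rescaling time, we obtain an admissible pair.

Along a minimizing sequence, $|w|^2/m$ and $m\log m$ are bounded in $L^1(Q_T)$. In case (a), this uses the inequalities
\[
\int|x|^2\,dm(t)\le C+C\int_{Q_T}\frac{|w|^2}m,\qquad
\int m(\log m)^-\,dx\le C+C\int|x|\,m\,dx .
\]
Hence $m$ is uniformly integrable and tight, and so is $w$ by the Cauchy--Schwarz inequality. A weak $L^1$ limit satisfies \eqref{plan}. It is a minimizer, by the lower semicontinuity of the kinetic energy and of the entropy under a second moment bound; see \cite{AGS}. It is unique, because $m\log m$ is strictly convex and, for fixed $m>0$, so is $w\mapsto|w|^2/m$.

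\emph{Step 2. Regularity.} The minimizer is a variational solution. By Theorem \ref{main}, it suffices to show that $S=(0,T)$. In cases (a) and (b), \eqref{plan} and $w\in L^1(Q_T)$ imply that $m(t)$ is a probability measure for every $t$.

In case (c), we know at first that $m(t)(\Omega)=1$ for a.e.\ $t$. Fix such a time $t_*$, and let $t_0\in(0,T)$. Choose an increasing diffeomorphism $\tau$ of $\R$, equal to the identity outside $(0,T)$, with $\tau(t_0)=t_*$. The pair
\[
\tilde m(t,x)=m(\tau(t),x),\qquad\tilde w(t,x)=\tau'(t)\,w(\tau(t),x)
\]
is admissible, and $\tilde m(t_0)\ne0$. Since $(m,w)$ solves Problem \ref{P3} with $U=Q_T$, Proposition \ref{reg} applies at $(t_0,x_0)$ for any $x_0\in\Omega$ in the support of $\tilde m(t_0)$. Hence $t_0\in S$.

\emph{Step 3. Uniform bounds in case (b).} Here constants depend only on $\delta$, $T$, $X$, and $V$. Since $\int_Xe^{P-V}dx=1$, we can apply Lemma \ref{oneside} a fixed number of times along a chain of balls from a finite cover of $X$. This gives
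\begin{equation}\label{chain}
u(t,x)\le u(s,y)+C\qquad\text{for }x,y\in X,\quad0<t<s<T,\quad s-t\ge\delta/4 .
\end{equation}
Let $\bar u(t)=\int_Xum\,dx$. By \eqref{kin}, and because $m\log m\ge-1$,
\[
\bar u'(t)=\int_Xm\,D_vu\,dx=-\int_Xm(\log m+V+H)\,dx\le C .
\]
We integrate \eqref{chain} against $m(\delta/4)$ and against $m(T-\delta/4)$. For $t\in[\delta/2,T-\delta/2]$ and $x\in X$, we obtain
\[
\bar u(\delta/4)-C\le u(t,x)\le\bar u(T-\delta/4)+C\le\bar u(\delta/4)+C .
\]
Thus the oscillation of $u$ on $[\delta/2,T-\delta/2]\times X$ is bounded independently of the marginals. We apply Theorem \ref{grad} and Remark \ref{elliptic} in finitely many small balls. This bounds all derivatives of $u$ on $[\delta,T-\delta]\times X$, and hence every $C^k$ norm of $\log m=P-V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

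\bibitem{BP} G. Bocchi and A. Porretta, article on entropy-penalized dynamic optimal transport on compact Riemannian manifolds, 2024 (cited from memory).

\bibitem{Card} P. Cardaliaguet, Weak solutions for first order mean field games with local coupling, in \emph{Analysis and Geometry in Control Theory and its Applications}, Springer, 2015.

\bibitem{CG} P. Cardaliaguet and P. J. Graber, Mean field games systems of first order, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015).

\bibitem{CMP} P. Cardaliaguet, S. Mu\~noz, and A. Porretta, Free boundary regularity and support propagation in mean field games and optimal transport, arXiv:2308.00314.

\bibitem{ET} I. Ekeland and R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, 1976.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GR} D. A. Gomes and M. Ricciardi, Time dependent first-order Mean Field Games with Neumann boundary conditions, arXiv:2310.11444.

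\bibitem{GU} D. Gomes and M. Ucer, Existence and structure for first-order time-dependent mean-field games with local couplings, arXiv:2606.28378.

\bibitem{GM} P. J. Graber and A. R. M\'esz\'aros, Sobolev regularity for first order mean field games, arXiv:1708.06190.

\bibitem{GMST} P. J. Graber, A. R. M\'esz\'aros, F. J. Silva, and D. Tonon, The planning problem in mean field games as regularized mass transport, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{HMC} M. Huang, R. P. Malham\'e, and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).

\bibitem{Kor} N. Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, \emph{Proc. Sympos. Pure Math.} 45, Part 2 (1986).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).

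\bibitem{LS} H. Lavenant and F. Santambrogio, Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games, \emph{Comm. Partial Differential Equations} 43 (2018).

\bibitem{Lions} P.-L. Lions, Lectures on mean field games, Coll\`ege de France.

\bibitem{Mor} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, \emph{Amer. J. Math.} 80 (1958).

\bibitem{Mun} S. Mu\~noz, Classical and weak solutions to local first-order mean field games through elliptic regularity, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022).

\bibitem{Mun26} S. Mu\~noz, Optimal regularity at the free boundary in one-dimensional first-order mean field games, arXiv:2605.06871.

\bibitem{OPS} C. Orrieri, A. Porretta, and G. Savar\'e, A variational approach to the mean field planning problem, \emph{J. Funct. Anal.} 277 (2019).

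\bibitem{Por} A. Porretta, Regularizing effects of the entropy functional in optimal transport and planning problems, \emph{J. Funct. Anal.} 284 (2023).

\end{thebibliography}

\end{document}
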